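# Short proofs of Striker's theorems on toggle groups and cover-closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Striker proved that the toggle group of an inductively toggle-alternating family of sets contains the alternating group. Her proof, modelled on one of Cameron and Fon-Der-Flaass, rests on the simplicity of $A_n$ for $n\ge5$. We give a self-contained proof using the pigeonhole principle and one commutator. It also works for small families, so the applications no longer need computer-checked base cases. We then give a short proof of Striker's second main theorem, that rowmotion is the only bijective cover-closure map, under a weaker hypothesis.

## 1. Statements and previous work

### Toggle groups

Let $E$ be a finite set and $\mathcal L\subseteq 2^E$. For $e\in E$, the *toggle* $t_e$ is the permutation of $\mathcal L$ that sends $X$ to $X\triangle\{e\}$ if this set is in $\mathcal L$, and fixes $X$ otherwise. The toggles generate the *toggle group* $T(\mathcal L)$. The family is *toggle-alternating* if $T(\mathcal L)\supseteq\operatorname{Alt}(\mathcal L)$.

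Each $e$ splits $\mathcal L$ into two halves,
$$\mathcal L_e=\{X\in\mathcal L:e\in X\}\qquad\text{and}\qquad \mathcal L\setminus\mathcal L_e .$$
Call either of these a *good half* $A$ at $e$ if
$$A\cup t_e(A)=\mathcal L\qquad\text{and}\qquad A\cap t_e(A)\neq\emptyset .$$

Let $r(\mathcal L)$ be the number of distinct subfamilies $\mathcal L_e$ other than $\emptyset$ and $\mathcal L$. This is the size of Striker's essentialized ground set. Following [10, Definition 2.21], $\mathcal L$ is *inductively toggle-alternating* if either

- $r(\mathcal L)\le4$ and $\mathcal L$ is toggle-alternating, or
- $r(\mathcal L)\ge5$ and $\mathcal L$ has a good half $A\ne\mathcal L$ that is inductively toggle-alternating.

The main theorem of [10] is the following.

**Theorem 1** (Striker [10, Theorem 2.22]). *Every inductively toggle-alternating family is toggle-alternating.*

We deduce it from a statement with no size restriction. Call $\mathcal L$ *full* if $T(\mathcal L)$ is transitive and contains $\operatorname{Alt}(\mathcal L)$. For $|\mathcal L|\ge3$, this is the same as toggle-alternating.

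**Theorem 2.** *If a good half of $\mathcal L$ is full, then $\mathcal L$ is full.*

### Cover-closure

Let $\tau$ be a closure operator on $E$, and let $\mathcal L$ be its family of closed sets. For $X\in\mathcal L$, put
$$\operatorname{cov}(X)=\{e\in E\setminus X: X\cup\{e\}\in\mathcal L\},\qquad \xi(X)=\tau(\operatorname{cov}(X)).$$
The map $\xi:\mathcal L\to\mathcal L$ is *cover-closure*. For a poset $P$, let $J(P)$ be its family of order ideals. *Rowmotion* sends $I\in J(P)$ to the ideal $\operatorname{Row}(I)$ generated by the minimal elements of $P\setminus I$.

**Theorem 3.** *Let $Z=\tau(\emptyset)$. The following are equivalent.*

- (a) *$\xi$ is bijective.*
- (b) *$\operatorname{cov}$ is injective on $\mathcal L$.*
- (c) *$\mathcal L=\{Z\cup I:I\in J(P)\}$ for some partial order on $P=E\setminus Z$.*

*In this case $\xi(Z\cup I)=Z\cup\operatorname{Row}(I)$.*

The equivalence of (a) and (c) is Striker's second main theorem [10, Theorem 4.8]. The remark in Section 4 explains how it relates to her wording.

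### Previous proofs

Cameron and Fon-Der-Flaass [5] proved that $J(P)$ is toggle-alternating when $P$ is connected. Claesson, Godsil and Wagner [6] also proved this.

The simplest earlier proof of Theorem 1 that I know is Striker's adaptation of [5]. For a good half $A$, it uses the simplicity of $\operatorname{Alt}(A)$ to place a copy of that group, fixing everything outside $A$, inside $T(\mathcal L)$. It then uses the fact that two overlapping alternating groups generate the alternating group of the union. Halves with at most four members are treated separately. Striker introduces the base cases $r(\mathcal L)\le4$ because $A_4$ is not simple, and checks them by computer in each application.

Among later results, Numata and Yamanouchi [9] determined the toggle group of the independent sets of a path. Bloom and Saracino [3] showed that a transitive toggle group containing a 3-cycle contains the alternating group. Adenbaum and Wilson [1] gave related criteria for groups defined by edge colourings. None of these results is used here.

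The only earlier proof of (a)⇒(c) in Theorem 3 that I know is the one in [10]. It shows that $\mathcal L$ is a convex geometry, double-counts the edges of its Hasse diagram, passes to a dual closure operator, and applies Birkhoff's representation theorem.

### What is new

1. **Theorem 1 is proved without the simplicity of $A_n$** or any other structure theorem on permutation groups. Beyond parity and conjugation, we use only that the transpositions along the edges of a connected graph generate the symmetric group. The argument applies unchanged when $|A|=4$, where simplicity fails.
2. **The applications need no computer.** Section 3 derives by hand all the toggle-alternating families of [10, Corollary 2.23].
3. **Theorem 3 follows from one observation:** a maximal closed set avoiding $e$ can have no cover other than $e$. None of the four stages of the earlier proof is needed, and the weaker hypothesis (b) suffices.

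Several ideas are borrowed. Splitting $\mathcal L$ into unequal halves and comparing their sizes comes from [5, 10]. Counting to find two permutations whose supports meet in one point, and then taking their commutator, is the method of Bochert's bound for primitive groups ([4]; see [7, §3.3]). Maximal closed sets avoiding a point are the *copoints* of abstract convexity [8]. Recovering a poset from them follows Birkhoff [2].

## 2. Proof of Theorems 1 and 2

Permutations are composed from right to left. A permutation is *supported in* $S$ if it fixes every point outside $S$.

**Proof of Theorem 2.** Let $A$ be a full good half at $e$. Write $G=T(\mathcal L)$ and $t=t_e$, and put
$$B=\mathcal L\setminus A,\qquad D=t(B),\qquad C=A\setminus D,\qquad m=|B|=|D|.$$
Since $B\subseteq t(A)$, we have $D\subseteq A$. Any point of $A$ moved by $t$ lands in $B$. So $\mathcal L=B\sqcup C\sqcup D$, where $t$ swaps $B$ with $D$ and fixes $C=A\cap t(A)\ne\emptyset$ pointwise.

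For $f\ne e$, the toggle $t_f$ preserves $A$ and restricts to the toggle of the family $A$ at $f$. The toggle of $A$ at $e$ is trivial. Hence *every element of $T(A)$ extends to an element of $G$*.

If $m=0$, there is nothing to prove. If $m=1$, then $t$ is a transposition $(d\ b)$ with $B=\{b\}$. As $T(A)$ is transitive, $G$ contains the conjugate $(a\ b)$ for every $a\in A$, so $G=\operatorname{Sym}(\mathcal L)$. Now let $m\ge2$.

*Step 1. For all $c\in C$ and $d\in D$, some $g\in G$ supported in $S=D\cup\{c\}$ sends $c$ to $d$.*

Regard each even permutation of $S$ as an element of $\operatorname{Alt}(A)$, and extend it to an element of $G$. Since $(m+1)!/2>m!$, two of these extensions agree on $B$. Their quotient $k$ is nontrivial and supported in $S$. Say $k(u)=v\ne u$.

Some even permutation of $S$ maps $\{u,v\}$ onto $\{c,d\}$: take any permutation that does so, and follow it by $(c\ d)$ if it is odd. Conjugate $k$ by its extension. The result, or its inverse, is the required $g$.

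*Step 2. For all $b\in B$, $c\in C$ and $d\in D$, the group $G$ contains a 3-cycle on $\{b,c,d\}$.*

By Step 1 there are $g,g'\in G$, supported in $D\cup\{c\}$, with $g(c)=d$ and $g'(c)=t(b)$. Then $h=tg't$ is supported in $B\cup\{c\}$, and $h(c)=b$. On $B\cup\{c\}$, the permutation $g$ agrees with $s=(c\ d)$, so $ghg^{-1}=shs$. Therefore $G$ contains
$$ghg^{-1}h^{-1}=s\cdot hsh^{-1}=(c\ d)(b\ d).$$

*Step 3. These 3-cycles give every even permutation.*

Call two transpositions $s,s'$ *equivalent* if $ss'\in G$, that is, if $sG=s'G$. By Step 2, the three transpositions within any triple $\{b,c,d\}$ are equivalent. We can pass from any such triple to any other by changing one point at a time, and consecutive triples share a transposition. So all transpositions joining two different parts of $B\sqcup C\sqcup D$ are equivalent.

These transpositions form a connected graph, so they generate $\operatorname{Sym}(\mathcal L)$. An even permutation is a product of an even number of them, and pairing consecutive factors shows that it lies in $G$. Since $|\mathcal L|\ge3$, the family $\mathcal L$ is full. ∎

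**Proof of Theorem 1.** Induct on $|\mathcal L|$. The case $r(\mathcal L)\le4$ holds by definition. Otherwise, by induction, $\mathcal L$ has a toggle-alternating good half $A$ at some $e$.

Every member of $\mathcal L$ agrees, away from $e$, with a member of $A$. So for $f\ne e$, the subfamily $\mathcal L_f$ is determined by $\mathcal L_f\cap A$, and it is $\emptyset$ or $\mathcal L$ when that intersection is $\emptyset$ or $A$. Thus
$$5\le r(\mathcal L)\le 1+(2^{|A|}-2).$$
Hence $|A|\ge3$, so $A$ is full and Theorem 2 applies. ∎

## 3. The applications, without computation

**Corollary 4.** *The following families are full.*

1. *The independent sets, or the vertex covers, of a finite connected graph.*
2. *The antichains of a finite connected poset, or the chains of a finite poset that is not an ordinal sum of two nonempty posets.*
3. *The order ideals of a finite connected poset.*
4. *The interval-closed sets of a finite poset that can be reduced to a three-element chain by successive deletions, where each deleted element is maximal or minimal and lies in a three-element chain of the current poset.*

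A set is *interval-closed* if it contains every element lying between two of its members. The posets in (4) include Striker's strongly-extremal-atomic-free posets, because her extremal-atomic elements are exactly the maximal or minimal elements lying in no three-element chain.

**Proof.** We use two observations. First, replacing every $X\in\mathcal L$ by $X\triangle W$, for a fixed set $W$, commutes with the toggles and so preserves fullness. Second, $\mathcal L\setminus\mathcal L_e$ is a good half whenever $e$ can be removed from every member containing it but cannot be added to some member avoiding it.

We apply Theorem 2 inductively. In (1) and (3) the induction starts from $\{\emptyset,\{e\}\}$, which is full.

(1) Delete a vertex $e$ whose removal leaves the graph connected, such as a leaf of a spanning tree. If $f$ is a neighbour of $e$, then $e$ cannot be added to $\{f\}$. So the independent sets of the smaller graph form a good half. Vertex covers are the complements of independent sets.

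(2) Antichains are the independent sets of the comparability graph, and chains are those of the incomparability graph. Suppose the latter graph has a component $K\ne P$. No element lies between two incomparable elements, so each element outside $K$ is above all of $K$ or below all of $K$. Then $P$ is an ordinal sum. Thus (1) applies in both cases.

(3) Let $|P|\ge2$, and let $\Gamma$ be the comparability graph on the minimal and maximal elements of $P$. The minimal elements below any $x\in P$ have a common neighbour in $\Gamma$, so $x$ determines a component of $\Gamma$. Comparable elements determine the same component. Hence $\Gamma$ is connected.

Choose $e$ with $\Gamma-e$ connected. By complementing the ideals and reversing the order if necessary, assume $e$ is maximal. Every element of $P-e$ is at or above a vertex of $\Gamma-e$, so $P-e$ is connected. Since $e$ is not minimal, it cannot be added to $\emptyset$. So $J(P-e)$ is a good half.

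(4) Let $e$ be the first deleted element. By symmetry, assume that $e$ is maximal and $x<y<e$. Then $e$ can always be removed, but it cannot be added to $\{x\}$. So the interval-closed sets of $P-e$ form a good half.

It remains to treat the chain $1<2<3$. After taking symmetric differences with $\{2\}$, its family consists of all proper subsets of $\{1,2,3\}$, which we write without braces. For $\{i,j,k\}=\{1,2,3\}$, the element $(t_it_j)^2$ is a 3-cycle on $k,ik,jk$. Conjugating by $t_k$, and then by $t_i$, gives 3-cycles on $\emptyset,i,j$ and on $i,\emptyset,ij$. Thus all transpositions $(\emptyset\ X)$ are equivalent in the sense of Step 3, and the same pairing argument gives every even permutation. ∎

The disconnected and ordinal-sum cases reduce to these as in [10]. If $\mathcal L_1$ and $\mathcal L_2$ have disjoint ground sets, each toggle of $\{X_1\cup X_2:X_i\in\mathcal L_i\}$ acts on one coordinate only. Its toggle group is therefore $T(\mathcal L_1)\times T(\mathcal L_2)$.

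## 4. Proof of Theorem 3

**(a)⇒(b).** This holds because $\xi=\tau\circ\operatorname{cov}$.

**(b)⇒(c).** Let $e\in P=E\setminus Z$. Some closed set avoids $e$, namely $Z$. Let $M$ be any maximal closed set avoiding $e$. Every larger closed set contains $e$, so $\operatorname{cov}(M)\subseteq\{e\}$. Since $M\neq E$ and $\operatorname{cov}(E)=\emptyset$, injectivity forces $\operatorname{cov}(M)=\{e\}$.

By injectivity again, there is only one such $M$. Call it $M_e$. Thus, for every closed set $X$,
$$e\notin X\iff X\subseteq M_e. \tag{$*$}$$

The sets $M_e$ have distinct covers, so they are distinct. We may therefore partially order $P$ by setting $e\le f$ when $M_e\subseteq M_f$. By $(*)$, this is equivalent to $f\notin M_e$.

Let $X$ be closed, so that $Z\subseteq X$. If $e\le f$ and $e\notin X$, then $X\subseteq M_e\subseteq M_f$, so $f\notin X$. Hence $X\setminus Z$ is an ideal.

Conversely, let $I$ be an ideal and let $e\in P\setminus I$. No $f\in I$ satisfies $e\le f$, so $Z\cup I\subseteq M_e$, and therefore $e\notin\tau(Z\cup I)$. Hence $Z\cup I$ is closed.

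**(c)⇒(a).** Here $\operatorname{cov}(Z\cup I)$ is the set of minimal elements of $P\setminus I$, so $\xi(Z\cup I)=Z\cup\operatorname{Row}(I)$. Rowmotion is a composite of three bijections: from an ideal to its complementary filter, from a filter to its antichain of minimal elements, and from an antichain to the ideal it generates. ∎

**Remark.** In [10], condition (c) reads "$\mathcal L$ is isomorphic to $J(P)$". Isomorphism there allows one to delete elements lying in all members or in none, and to merge elements that always occur together. Our condition (c) gives such an isomorphism by deleting $Z$ alone, so Striker's "only if" assertion follows as stated.

Her "if" assertion must be read either without merging, or with $\xi$ computed after merging. Indeed, $\{\emptyset,\{1,2\}\}$ merges to the family of ideals of a one-point poset, but its own cover-closure map is constant. Under either reading, the assertion is (c)⇒(a).
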